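# Intrinsic distances between surfaces are NP-hard to approximate within polynomial factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Gromov–Hausdorff distance and the Gromov–Wasserstein distances of order $p>1$ are NP-hard to approximate within a factor $N^c$. This holds for trees, for simple polygons, and for polyhedral spheres in $\mathbb R^3$. The best previous factor was 3 for Gromov–Hausdorff, and none was known for Gromov–Wasserstein. We also prove that, given two disks in $\mathbb R^3$, it is NP-hard to tell whether they are $(1+N^{-c})$-bi-Lipschitz equivalent or not even $N^c$-bi-Lipschitz equivalent. It follows that the continuous Procrustes problem is NP-hard under any fixed distortion bound greater than 1.

## 1. Introduction

Lipman, Al-Aifari and Daubechies [LAD] sought a distance between surfaces that needs no landmarks, comes with a low-distortion correspondence, and can be computed efficiently. Their continuous Procrustes distance is an infimum over area-preserving diffeomorphisms. They noted that no polynomial-time approximation of the global optimum was known. For close surfaces of bounded geometry, they proved that good regular maps are nearly conformal.

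The underlying question is common to all of shape matching. *Can two surfaces be matched with approximately optimal distortion in polynomial time, at least if they are disks or spheres, or at least if they are nearly isometric?* We show that the answer is no, unless P = NP, for three standard measures of distortion.

### Definitions

Trees, polygons and surfaces carry their geodesic metrics unless we say otherwise. Polygons and surfaces carry normalized area, and finite spaces carry the uniform measure. The number of vertices in the input is $N$. Put

$$d_{GH}(X,Y)=\tfrac12\inf_{\mathcal R}\ \sup_{(x,y),(x',y')\in\mathcal R}|d(x,x')-d(y,y')|,$$

$$GW_p(X,Y)=\inf_{\mu}\Big(\iint|d(x,x')-d(y,y')|^p\,d\mu(x,y)\,d\mu(x',y')\Big)^{1/p}.$$

Here $\mathcal R$ ranges over correspondences and $\mu$ over couplings. The supremum is called the distortion of $\mathcal R$. Both distances satisfy the triangle inequality [M]. A bijection is *$L$-bi-Lipschitz* if it and its inverse are $L$-Lipschitz.

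### Previous results

**Gromov–Hausdorff.** Approximation within a factor less than 3 is NP-hard, by Agarwal, Fox, Nath, Sidiropoulos and Wang [AFNSW] and by Schmiedl [Sc]. For trees, [AFNSW] give an $O(N)$-approximation, and an $O(\sqrt N)$-approximation when the edges have unit length. Planar point sets with the Euclidean metric admit a constant-factor approximation [Ma].

**Gromov–Wasserstein.** Exact computation is NP-hard, by Breitung, Gervens and Pörzgen [BGP]; see also [So]. The authors of [BGP] ask whether any inapproximability holds.

**Bi-Lipschitz distortion.** Kenyon, Rabani and Sinclair [KRS] posed the problem for finite metric spaces. The known hardness factors are:

- 3 in $\mathbb R^3$ [PS], and some constant in the plane [ESZ];
- $(\log N)^{1/4-\epsilon}$ in general, under a stronger complexity assumption [KS];
- polynomial, when the optimal distortion is itself polynomially large [HP].

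Brady, Guth and Manin [BGM] proved almost-polynomial hardness for the least Lipschitz constant of a map of nonzero degree from a high-genus surface to the round sphere. Like them, we reduce from lattice problems.

### New results

**Theorem 1.** There is $c>0$ such that approximating $d_{GH}$ within $N^c$ is NP-hard for each of the following classes: trees with unit edges, simple polygons, and polyhedral spheres in $\mathbb R^3$.

Moreover, suppose that for some $\epsilon>0$ a polynomial-time algorithm achieves ratio $N^{1-\epsilon}$ on weighted trees, or $N^{1/2-\epsilon}$ on trees with unit edges. Then the length of the shortest vector of a lattice can be approximated in polynomial time within a factor polynomial in the input length.

Lattice cryptography conjectures that no such lattice algorithm exists. Under that conjecture, both exponents in [AFNSW] are optimal.

**Theorem 2.** For every rational $p>1$ there is $c>0$ such that approximating $GW_p$ within $N^c$ is NP-hard for each of the following classes: leaf sets of weighted trees, simple polygons, and polyhedral spheres in $\mathbb R^3$.

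**Theorem 3.** There is $c>0$ such that, given two polyhedral graphs $S,S'\subset\mathbb R^3$ over a square, it is NP-hard to distinguish between these cases.

- **YES:** some bijection $S\to S'$ is $(1+N^{-c})$-bi-Lipschitz for both the geodesic and the Euclidean metrics.
- **NO:** no bijection $S\to S'$ is $N^c$-bi-Lipschitz for either choice of metric.

The same holds for smooth graphs over a round disk, given as sums of $N$ translated and rescaled copies of a fixed bump function. In that version the YES map is also an area-preserving diffeomorphism.

Section 5 gives the consequences for the continuous Procrustes distance. These are worst-case results, and we do not optimize $c$. Throughout, $C$ denotes a constant depending at most on $p$. The notation of Sections 3, 4 and 5 is local to each section.

## 2. Sparse integer systems

We use two known results. For some $c_0>0$ and $\gamma=(\text{input length})^{c_0}$, the following problems are NP-hard under deterministic many-one reductions.

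**(F1)** (Hair and Sahai [HS, Theorem 1.1].) Given an integer lattice basis $B$ and a positive integer $r$, distinguish $\lambda\le r$ from $\lambda>\gamma r$. Here $\lambda$ is the least $\ell_\infty$ norm of a nonzero lattice vector.

**(F2)** (OpenAI [O, Chapter 7], improved by Song [Sg].) Given a system $Qx=t$ over $\mathbb F_2$ and an integer $k\ge1$, distinguish whether some solution has Hamming weight at most $k$ or every solution has weight greater than $\gamma k$.

These sources state the gap as a power of the rank or code length, which in their reductions is polynomially related to the input length. They are recent preprints. For every constant $\gamma$, (F1) and (F2) are classical [D, ABSS]. Using only those versions, our proofs give the NP-hardness statements above with any constant in place of $N^c$.

Call a system $Az=b$ *sparse* if $A\in\{0,1\}^{m\times n}$, $b\in\{0,1,2,3\}^m$, the columns of $A$ are distinct, and each column has between two and six ones.

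**Lemma 4.** A system of integer linear equations in variables $x$, written in binary, can be converted in polynomial time into a sparse system whose variables include $x$, with two properties. Every 0/1 solution of the old system extends to a 0/1 solution of the new one. Every integer solution of the new system restricts to a solution of the old one.

*Proof.* Introduce two variables fixed by equations to be 0 and 1. Rearrange each equation so that both sides are sums of terms $2^i\cdot(\text{variable})$. Add up each side with ripple-carry adders having enough digits, using fresh variables for the outputs. Each full adder is the equation
$$a+a'+c=s+c'+c'.$$
Set the first and last carries to zero, and equate the final digits of the two sides. For 0/1 inputs, ordinary binary addition supplies the new variables. For arbitrary integer values, the adder equations telescope and imply the original equation.

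Next replace each variable $x$ by a chain $x=x_0,x_1,x_2,\dots$ of at least three variables, with equations $x_i+x_{i+1}=1$. Replace each occurrence of $+x$ by its own even-indexed member of the chain. Replace each occurrence of $-x$ by $x_i-1$, with its own odd index $i$. All coefficients are now 0 or 1, and all right sides lie in $\{0,1,2,3\}$. Each variable occurs in one to three equations, and the chain equations distinguish the columns. Finally, write every equation twice. ∎

We consider two promise problems for sparse systems, with a gap parameter $K$.

**Problem I.** YES: there is a 0/1 solution. NO: there is no integer solution with $\|z\|_\infty\le K$.

**Problem II.** A set $J$ of columns and an integer $1\le k\le n$ are also given. YES: there is a 0/1 solution with at most $k$ nonzero entries in $J$. NO: every integer solution has more than $Kk$ nonzero entries in $J$.

**Lemma 5.** The problem in (F1) with gap $4K$ reduces to Problem I, by a polynomial-time construction that does not depend on $K$. The problem in (F2) with gap $K$ reduces to Problem II. Hence both problems are NP-hard with $K=\lfloor(m+n)^{c_1}\rfloor$ for some $c_1>0$.

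*Proof.* The first reduction adapts the parity trick of [GMSS]. Let $B$ have $\nu$ columns. Take unknown integer vectors $x^i,y^i$ for $1\le i\le\nu$, and an unknown integer $w$, subject to
$$y^i=Bx^i,\qquad \sum_i (x^i)_i-2w=1.$$
Write each scalar unknown as $\sum_{j=0}^e2^j(\alpha_j-\beta_j)$ in new variables. For the entries of $y^i$ take $e=\lfloor\log_2r\rfloor$. For the other unknowns take $e$ large enough to represent the coefficients of every lattice vector of norm at most $r$; a polynomial $e$ suffices by Cramer's rule. Apply Lemma 4.

A shortest vector $Bx$ has an odd coefficient $x_i$. If $\lambda\le r$, then setting $x^i=x$ and the other vectors $x^j$ to zero gives a 0/1 solution. Conversely, in any integer solution some $x^i$ is nonzero. If all variables are bounded by $K$, then $0<\|Bx^i\|_\infty\le4Kr$.

For the second reduction, write $Qx-2w=t$ over $\mathbb Z$, expand $w$ in binary, and apply Lemma 4. Let $J$ consist of the variables $x$. ∎

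We may assume that $K$ exceeds any fixed constant. Write $q=m+n$.

## 3. Gromov–Hausdorff and Gromov–Wasserstein distances

Each variable will be a slowly changing sequence of small subtrees. Shifting the sequence by one place is cheap, and it converts a few neutral leaves into leaves whose depths spell out a column of $A$. Conversely, any cheap matching has an integer flux along each sequence, and these fluxes solve $Az=b$.

We treat Problem I as the case $p=\infty$, with $J$ the set of all columns. Problem II is the case $1<p<\infty$.

### 3.1 The trees

A *bundle* is a stem of length $s\ge0$ starting at the root, with at most six leaf edges attached to its far end. We say that its leaves have stem $s$. Leaves with stem 0 are *free*.

Glue several bundles at the root. Let $h(x)$ be the depth of a leaf $x$. For distinct leaves, let $s(x,x')$ be their stem if they lie in the same bundle, and 0 otherwise. Then
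$$d(x,x')=h(x)+h(x')-2s(x,x').\tag{1}$$

We choose parameters as follows.

- If $p=\infty$, let $\Delta=\lfloor K/16\rfloor$, $G=100\Delta$ and $R=T=mG$.
- If $p<\infty$, let $\Delta=\lceil(100Kk)^{1/(p-1)}\rceil$ and $T=\lceil\Delta^p/(Kk)\rceil$. Let $R\ge T$ be a polynomially large integer, fixed in Lemma 6. Let $G$ be a rational between $100\Delta R^{-1/p}$ and twice that number.

In both cases $T\ge100\Delta$. Put $H=100(T+mG)$.

Let $C_j=\{i:A_{ij}=1\}$. For each column $j$, define a sequence of bundles with leaves indexed by $C_j$, in three phases.

1. All leaves have depth $H$, and the stem grows from 0 to $T$ in $R$ equal steps.
2. The stem stays at $T$ for $R$ steps. After $t$ of these steps, leaf $i$ has depth $H+\min(iG,\ tmG/R)$.
3. Leaf $i$ stays at depth $H+iG$, and the stem shrinks from $T$ to 0. The steps have size 1 if $j\in J$, and size $T/R$ otherwise.

Take all bundles of all the sequences, except the first and last bundle of each, and glue them at the root. From this tree form two trees:

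- $X$, by adding $\sum_i b_i$ free leaves of depth $H$;
- $Y$, by adding $b_i$ free leaves of depth $H+iG$ for each $i$.

Their leaf sets $X_0,Y_0$ have the same size $\nu$, and $100\le R\le\nu\le CqR$.

For a bijection $\pi:X_0\to Y_0$, the *error* of a pair of leaves is $d(\pi x,\pi x')-d(x,x')$. Let $E(\pi)$ be the $\ell_p$ norm of the errors over all ordered pairs.

### 3.2 Bijections between the leaves

**Lemma 6.** In the YES case there is a bijection $\pi$ as follows. If $p=\infty$, it changes every $h(x)$ and every $s(x,x')$ by at most 1. If $p<\infty$, then $E(\pi)\le C\Delta K^{-1/p}$.

*Proof.* Let $z$ be the promised solution. If $z_j=0$, fix the bundles of sequence $j$. If $z_j=1$, send each bundle of sequence $j$ to the next one. The free leaves of $X$ supply the omitted first bundles, because $\sum_jz_j|C_j|=\sum_ib_i$. The free leaves of $Y$ supply the omitted last bundles, because $Az=b$. This proves the claim for $p=\infty$.

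Let $p<\infty$. Depths change by at most $mG/R$. The quantity $s(x,x')$ changes only within a moved bundle, and a bundle contains at most 30 ordered pairs. By (1),
$$E(\pi)\le 2\nu^{2/p}\frac{mG}R+2\Big(30\big(kT+2nR(T/R)^p\big)\Big)^{1/p}.$$
The first term is at most $Cq^3\Delta R^{1/p-1}$. Since $p>1$, a polynomially large $R$ makes both this term and $2nT^pR^{1-p}$ at most 1. Finally, $kT\le2\Delta^p/K$. ∎

**Lemma 7.** In the NO case, every bijection has $E(\pi)>\Delta$.

*Proof.* Suppose that $E(\pi)\le\Delta$. Steps 1 and 2 apply equally to $\pi^{-1}$.

*Step 1: depths.* Put $e(x)=h(\pi x)-h(x)$. Call a pair of distinct leaves *good* if $s(x,x')=s(\pi x,\pi x')=0$ and its error is at most $10\Delta\nu^{-1/p}$ in absolute value. Each leaf belongs to at most $10+\nu/10$ pairs that are not good. So each $x$ lies in a triangle $x,x',x''$ of good pairs. The error of a good pair $(x,x')$ is $e(x)+e(x')$, so $2e(x)$ is a signed sum of the three errors. Hence
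$$|e(x)|\le15\Delta\nu^{-1/p}<G.\tag{2}$$
By (1), $\pi$ changes every $s(x,x')$ by at most $16\Delta$.

*Step 2: bundles.* A bundle with stem greater than $32\Delta$ has at least two leaves. They are mapped into a single bundle, whose stem is greater than $16\Delta$. The leaves of that bundle are in turn mapped by $\pi^{-1}$ into a single bundle. So the first bundle is mapped *onto* a bundle, and the two stems differ by at most $16\Delta$.

Fix $\tau\in[T/3,2T/3]$, and note that $32\Delta<\tau<T-16\Delta$. If $x$ has stem at most $\tau$, it follows that $\pi x$ has stem less than $T$. All leaves with stem less than $T$ have depth in $H+G\mathbb Z$. So (2) gives $h(\pi x)=h(x)$.

*Step 3: flux.* Say that $x$ *crosses downward* if its stem exceeds $\tau$ and the stem of $\pi x$ does not. Define upward crossing symmetrically.

By Step 2, leaves cross in whole bundles and keep their depths, and both stems involved lie in $(0,T)$. Suppose a crossing bundle has a leaf deeper than $H$. Then it and its image belong to phase 3. They belong to the same sequence, since the sets $C_j$ are distinct.

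Let $z_j(\tau)$ be the number of phase-3 bundles of sequence $j$ that cross downward, minus the number that cross upward. For $1\le i\le m$, count the leaves with depth $H+iG$ and stem at most $\tau$. By construction, $Y$ has exactly $b_i$ more of them than $X$. The difference is also the net number of leaves of that depth crossing downward. Therefore
$$Az(\tau)=b\qquad\text{for every }\tau\in[T/3,2T/3].$$

*Step 4: contradiction.* Let $p=\infty$. A bundle crossing downward has an integer stem in $(\tau,\tau+16\Delta]$, and one crossing upward has an integer stem in $(\tau-16\Delta,\tau]$. Each sequence has one phase-3 bundle for each stem length. Thus $|z_j(\tau)|\le16\Delta\le K$, contrary to the NO promise.

Let $p<\infty$. For every $\tau$, more than $Kk$ phase-3 bundles with $j\in J$ cross. Let $s,s'$ denote the stems of such a bundle and of its image. Integrating over $\tau$ gives
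$$\sum|s-s'|\ge KkT/3,$$
where the sum runs over those bundles that cross for some $\tau$. Each of them contains two ordered pairs whose error has the integer absolute value $2|s-s'|$. Hence $E(\pi)^p\ge4KkT/3>\Delta^p$, a contradiction. ∎

### 3.3 Correspondences and couplings

**Lemma 8.** Let $p=\infty$. Then $d_{GH}(X,Y)\le2$ in the YES case, and $d_{GH}(X,Y)\ge\Delta/10$ in the NO case.

*Proof.* For a leaf $x$ and $t\ge0$, let $[x,t]$ be the point at depth $a=\min(t,h(x))$ on the path from the root to $x$. With the convention $s(x,x)=\infty$,
$$d([x,t],[x',t'])=a+a'-2\min(a,a',s(x,x')).$$
In the YES case, pairing $[x,t]$ with $[\pi x,t]$ therefore gives a correspondence of distortion at most 4.

Conversely, take a correspondence of distortion $\delta\le\Delta/5$. Let $x$ be a leaf with a partner $y$. Choose another leaf $x'$ with $s(x,x')=0$, and a partner $y'$ of $x'$. Then $d(y,y')\ge2H-\delta$, while all depths are at most $1.01H$. So $y$ and $y'$ have depth at least $0.98H$ and lie on different leaf edges.

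Let $\pi x$ be the leaf at the end of the edge containing $y$, and let $x^*$ be a partner of $\pi x$. Since $d(x,x^*)\le0.03H+\delta$, the point $x^*$ lies on the leaf edge of $x$. Thus $d(x^*,x')\le d(x,x')$, and
$$d(\pi x,y)=d(\pi x,y')-d(y,y')\le2\delta.$$
So $\pi$ changes distances between leaves by at most $5\delta\le\Delta$. Distinct leaves are at least $H$ apart, so $\pi$ is injective, hence bijective. Lemma 7 excludes this in the NO case. ∎

**Lemma 9.** Let $p<\infty$. Then $\nu^{2/p}GW_p(X_0,Y_0)$ is at most $C\Delta K^{-1/p}$ in the YES case, and at least $\Delta/2$ in the NO case.

*Proof.* The first bound is Lemma 6. If the second fails, there is a doubly stochastic matrix $P$ with
$$\sum P_{xy}P_{x'y'}|d(x,x')-d(y,y')|^p\le(\Delta/2)^p.$$
For fixed $x$, the terms with $x'=x$ give $H^p(1-\sum_yP_{xy}^2)\le\Delta^p$. Hence $\max_yP_{xy}\ge\sum_yP_{xy}^2\ge0.99$. These large entries define a bijection $\pi$ with $0.99^2E(\pi)^p\le(\Delta/2)^p$. This contradicts Lemma 7. ∎

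### 3.4 From trees to surfaces

**Lemma 10.** Let $\eta>0$ be inverse polynomial. In polynomial time one can construct a simple polygon and a polyhedral sphere, each with $O(\nu)$ vertices, that are within $\eta$ of $X$ in $d_{GH}$. For $p<\infty$ they are also within $\eta$ of $X_0$ in $GW_p$. The same holds for $Y$.

*Proof.* Give each bundle and each free leaf its own narrow convex sector at the origin of the plane. Draw its edges as segments with distinct directions taken from that sector. Use rational vertices, with edge lengths correct to within $\eta/100$. This drawing has no crossings. Its angles, and its distances between vertices and nonincident edges, can be kept at least inverse polynomial.

Let $P$ be the union of the axis-parallel squares of side $\omega^3$ centred at all points of the drawing, together with those of side $\omega$ centred at the leaves. For a small enough inverse polynomial $\omega$, this is a simple polygon. It consists of a junction of diameter $O(\omega)$ at each vertex and a straight corridor along each edge.

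A path in $P$ must traverse the corridors of the corresponding tree path, and there are at most four of them. So the geodesic metric of $P$ agrees with that of the drawing up to $O(\omega)$.

The equal squares at the leaves carry all but a fraction $\zeta=O(\omega\nu H)$ of the area. Couple each square to its leaf, and couple the remaining mass arbitrarily. The remaining mass contributes $O(\zeta^{1/p}H)$ to $GW_p$, which is below $\eta/2$ for small $\omega$.

The same estimates hold for the sphere $\partial(P\times[0,\omega])$, because every point of $P$ is within $O(\omega)$ of $\partial P$. ∎

**Proof of Theorems 1 and 2.** For $p=\infty$, the trees have $O(q^2K)$ vertices, integer edge lengths, and total length $O(q^3K^2)$. They can therefore be subdivided into $O(q^3K^2)$ unit edges. Lemma 8 gives a gap $\Omega(K)$. For $p<\infty$, the trees have polynomial size and Lemma 9 gives a gap $\Omega(K^{1/p})$. Lemma 10, with $\eta=\nu^{-2}$, transfers both gaps to polygons and spheres. Lemma 5 now gives the NP-hardness statements.

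For the last part of Theorem 1, take $K$ to be a sufficiently large power of $q$, depending on $\epsilon$. Then both $(Cq^2K)^{1-\epsilon}$ and $(Cq^3K^2)^{1/2-\epsilon}$ are smaller than the gap. The assumed algorithm therefore solves Problem I. By Lemma 5 it distinguishes $\lambda\le r$ from $\lambda>4Kr$ for every lattice. ∎

## 4. Nearly isometric surfaces

We now prove Theorem 3 by reduction from Problem I. We decorate a flat sheet with rows of tiny spikes. Any map of moderate distortion must send rows to rows in order, which imposes exact linear equations on its displacement. The spike heights fade out slowly, so a small shift of the rows can be realized almost isometrically.

Let $C_0$ and $\kappa$ be large absolute integers. Put
$$\Lambda=C_0L^2,\quad M=\Lambda^5,\quad W=M^\kappa,\quad D=100W,\quad\delta=\frac1{40W},$$
where $L$ is the largest integer for which $2W\le K$. Thus $L=K^{\Omega(1)}$.

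### 4.1 A planar network

Take the nodes $(Dj,Di)$ for $0\le j\le2n$ and $1\le i\le m$. Join horizontal and vertical neighbours by edges. Label each edge $e$ with a vector $\xi_e$:

- vertical edges get $(0,1)$;
- the edge in row $i$ between columns $2l-1$ and $2l$ gets $(1,A_{il})$;
- all other horizontal edges get $(1,0)$.

If $d\in\{(1,0),(0,1)\}$ is the direction of $e$, then $\xi_e\cdot d=1$.

Consider the following equations for vectors $u_v\in\mathbb Z^2$ at the nodes:
$$\xi_e\cdot u_v=\xi_e\cdot u_w\quad(e=[v,w]),\qquad u_{(0,Di)}=0,\qquad u_{(2nD,Di)}=(b_i,0).\tag{3}$$
We call the nodes with prescribed values *pinned*.

The vertical edges force the second coordinate of $u$ to have a constant value $y_j$ on column $j$. Summing along row $i$ then gives
$$\sum_lA_{il}(y_{2l-1}-y_{2l})=b_i.$$
So in the NO case, (3) has no solution with all $\|u_v\|_\infty\le W$. In the YES case, setting $y_{2l-1}=z_l$ and $y_{2l}=0$ gives a solution with all $u_v\in\{0,1,2,3\}^2$.

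### 4.2 The surfaces

A *grating* is a pair $(I,\xi)$, where $I$ is an edge or a node. We use the grating $(e,\xi_e)$ for every edge $e$. For every node $v$ we use three gratings $(v,\xi)$, with $\xi=(1,0),(0,1),(1,1)$.

The *weight function* of a grating is
$$a(x)=M\big(1-\operatorname{dist}_\infty(x,I)/W\big)_+.$$
It is $(M/W)$-Lipschitz and has convex superlevel sets. The *sites* of the grating are the points $x\in\delta\mathbb Z^2$ with $\xi\cdot x\in\mathbb Z$ and $a(x)>0$. Those with $\xi\cdot x=i$ form its $i$th *rung*. Each grating has its own colour, and sites of different colours may share a position.

Each pinned node $v$ gets one further colour, with a single site of weight $M$. For $S$ this site is at $v$. For $S'$ it is at $v+u_v$, with $u_v$ as prescribed in (3). This is the only difference between the two surfaces.

Number the colours $1,\dots,\chi$. Put $\eta=\delta/(M\chi)$ and $r=\eta^{20}$. Let $\beta(y)=(1-\|y\|_\infty)_+$. For the smooth version, let $\beta$ instead be a fixed smooth function supported in $(-1,1)^2$, with $0\le\beta\le1$ and $\beta(0)=1$.

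A *spike* with centre $p$ and weight $a$ is the function $ra\,\beta((\cdot-p)/r)$. Replace each site $x$ of colour $c$ by a *cluster* of $c$ spikes having the weight of that site, centred at
$$x+(c\eta,k\eta^2),\qquad k=1,\dots,c.$$
Spike centres are $\eta^2$-separated and lie in the disk of radius $1/\eta$, so there are $O(\eta^{-6})$ of them. The centres in one cluster are within $\eta/M$ of each other. Centres in different clusters are at least $\eta$ apart.

Let $h,h'$ be the sums of the spikes for the two configurations. Let $S,S'$ be their graphs over $[-10/\eta,10/\eta]^2$, or over the inscribed disk in the smooth version. The surfaces have equal area and are constructed in polynomial time.

### 4.3 The NO case

Suppose $f:S\to S'$ is $L$-bi-Lipschitz for one of the two metrics. We construct a solution of (3) with $\|u_v\|_\infty\le W$.

Call a site *heavy* if its weight is at least $\Lambda^2$.

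**Lemma 11.** There are maps $F$, from heavy sites of $S$ to sites of $S'$, and $F'$, from heavy sites of $S'$ to sites of $S$, with the following properties and their counterparts with $F,F'$ exchanged.

1. $F$ preserves colour, and the weight of $Fx$ is at least $1/\Lambda$ times that of $x$.
2. $F'Fx=x$ whenever $Fx$ is heavy.
3. The positions satisfy $|Fx-Fy|\le\Lambda|x-y|$, for heavy sites of any colours. In particular, coincident sites have coincident images.

*Proof.* For points $P,Q$ of either surface lying above $x,y$, both metrics satisfy
$$|x-y|\le d(P,Q)\le C(|x-y|+Mr).\tag{4}$$
For the upper bound, descend to the flat part and walk around the square bases of the spikes.

Take a spike with centre $p$ and weight $a\ge\Lambda$. The boundary of its base has length $8r$. Its image under $f$ projects to a Jordan curve whose convex hull $Z$ has diameter at most $8Lr$. Since $f$ is a homeomorphism of disks, the image of the whole spike lies above $Z$.

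The set $Z$ meets the base of at most one spike of $S'$. Let $a'$ be the weight of that spike, or 0 if there is none. The part of $S'$ above $Z$ has diameter at most $C(1+a')Lr$. The image of our spike has diameter at least $ar/L$. For large $C_0$ this forces $a'\ge a/\Lambda$.

So there is a spike of $S'$ of weight at least $a/\Lambda$ whose centre $p'$ is within $CLr$ of the projection of $f(p,h(p))$. By (4) and the separation of centres, the map $p\mapsto p'$ is injective and $CL$-Lipschitz. The same construction applies to $f^{-1}$. By (4) again, it sends $p'$ back to $p$ whenever $a\ge\Lambda^2$.

Since $CL\eta/M<\eta$, a cluster of weight at least $\Lambda$ is mapped injectively into a single cluster. If the first cluster is heavy, the second is mapped injectively back into it. The two then have the same number of spikes, hence the same colour. This defines $F$ and $F'$ and proves properties 1 and 2.

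Every cluster lies within $2\delta/M$ of its site, so
$$|Fx-Fy|\le CL(|x-y|+\delta/M).$$
All positions lie in $\delta\mathbb Z^2$, so property 3 follows. ∎

**Rungs.** Fix a grating. The heavy sites on one rung form a string with gaps at most $\sqrt2\delta$. Distinct rungs are at least $1/\sqrt2$ apart. By property 3, $F$ sends all heavy sites of rung $i$ into a single rung $\sigma(i)$. Define $\sigma'$ from $F'$ in the same way. By properties 1 and 2,
$$\sigma'\sigma(i)=i=\sigma\sigma'(i)\quad\text{if rung $i$ has a site of weight at least }\Lambda^3.\tag{5}$$

**Nodes.** Fix a node $v$ and put $\rho=2\Lambda$. The sites at $v$ of its three gratings are mapped to a common position $v'$. This position lies on a rung of each of the three gratings, and has weight at least $\Lambda^4$. So $v'\in\mathbb Z^2$, and $u_v:=v'-v$ satisfies $\|u_v\|_\infty<W$. If $v$ is pinned, its extra site is also mapped to $v'$, so $u_v$ has the prescribed value.

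For integers $|i|,|j|\le\rho$, all three gratings have a heavy site at $v+(i,j)$. These sites have a common image, and rungs go to rungs. So there are integer functions $\alpha_1,\alpha_2,\alpha_3$, vanishing at 0, such that
$$F(v+(i,j))=v'+(\alpha_1(i),\alpha_2(j)),\qquad\alpha_1(i)+\alpha_2(j)=\alpha_3(i+j).$$
Setting $i=0$ or $j=0$ shows that the three functions agree on $[-\rho,\rho]$. Setting $j=1$ shows that they are linear there. Thus
$$F(v+y)=v'+\lambda_vy\qquad(y\in\mathbb Z^2,\ \|y\|_\infty\le\rho)\tag{6}$$
for an integer $\lambda_v$ with $|\lambda_v|\le\Lambda$.

The same argument applies to $F'$ near $v'$, where the weights are at least $\Lambda^4-\rho\ge\Lambda^3$. It gives an integer $\lambda_v'$, and property 2 gives $\lambda_v\lambda_v'=1$. Hence $\lambda_v=\pm1$. By property 3, formula (6) also holds for the gratings of the edges at $v$.

**Edges.** Let $e=[v,w]$, with $w=v+Dd$ and label $\xi$. Renumber its rungs by the value of $\xi\cdot(x-v)$. Put
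$$i_0=\xi\cdot u_v,\qquad i_1=D+\xi\cdot u_w.$$
Then $i_1-i_0\ge D-4W>2\rho$. By (6),
$$\sigma(i)=i_0+\lambda_vi,\qquad\sigma(D+i)=i_1+\lambda_wi\qquad(|i|\le\rho).$$
Apply (5) and property 3 to the sites $v+id$. They show that $\sigma$ is injective on the integer interval $[-\rho,D+\rho]$, with consecutive values differing by at most $\sqrt2\Lambda<\rho$.

The walk $\sigma(0),\dots,\sigma(D)$ goes from $i_0$ to $i_1$. It avoids the two blocks $\sigma([-\rho,-1])$ and $\sigma([D+1,D+\rho])$. Each block consists of $\rho$ consecutive integers, so the walk cannot jump over either one. Therefore $\lambda_v=\lambda_w=1$, and the walk stays in $[i_0,i_1]$. Injectivity gives $D\le i_1-i_0$.

For the reverse inequality, the weight function of this grating is at least $\Lambda^4$ at $v'$ and $w'$, hence on the segment $[v',w']$. It is therefore at least $\Lambda^3$ within distance $2\rho$ of that segment. So $\sigma'$ is injective on $[i_0-\rho,i_1+\rho]$, again with steps less than $\rho$. By (5), $\sigma'(i_0+i)=i$ and $\sigma'(i_1+i)=D+i$ for $|i|\le\rho$. The same block argument gives $\sigma'([i_0,i_1])\subset[0,D]$, so $i_1-i_0\le D$.

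Thus $\xi\cdot u_v=\xi\cdot u_w$ on every edge, and $u$ solves (3). **In the NO case there is therefore no $L$-bi-Lipschitz bijection.**

### 4.4 The YES case

Let $u$ solve (3), with all $u_v\in\{0,1,2,3\}^2$.

**A staircase profile.** Put $\ell=10W$. Let $\gamma_0$ be piecewise linear through $(\ell,1)$, $(2\ell,-1)$ and $(4\ell,0)$, and constant outside $[\ell,4\ell]$. Then $\int_0^\infty\gamma_0=0$.

Fix a smooth, odd, nondecreasing function $\varrho$ that vanishes on $[-\frac18,\frac18]$ and satisfies $\varrho(s+\frac12)=\varrho(s)+\frac12$. Put $\gamma=\gamma_0\circ\varrho$. This function is smooth, with $|\gamma'|\le C/W$. Within $\frac18$ of each point of $\frac12\mathbb Z$ it is constant, with value in $\delta\mathbb Z$.

On each interval $[k/2,(k+1)/2]$, the function $\gamma_0$ is affine and $\varrho(s)-s$ has mean zero. So $\int_0^\infty\gamma=0$ as well. Hence $\Gamma(s)=\int_0^s\gamma$ equals $s$ for $s\le\ell$, and vanishes for $s\ge4\ell$.

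**A divergence-free field.** For an edge $e=[v,w]$ with direction $d$ and label $\xi$, let $\tau=(-\xi_2,\xi_1)$. Then $\det(d,\tau)=1$. Use coordinates $x=v+sd+t\tau$, so that $s=\xi\cdot(x-v)$. By (3), there are bounded integers $z,\alpha,\alpha'$ with
$$u_v=zd+\alpha\tau,\qquad u_w=zd+\alpha'\tau.$$
On the $\ell_\infty$ neighbourhood of $e$ of radius $3W$, define
$$\psi=zt-\alpha\Gamma(s)+\alpha'\Gamma(D-s).$$
Within $3W$ of $v$ this equals $\det(u_v,x-v)$, and within $3W$ of $w$ it equals $\det(u_w,x-w)$. So the definitions for different edges agree on overlaps.

We have $|\nabla^k\psi|\le CW^{1-k}$ for $k=0,1,2$. Multiply $\psi$ by a smooth cutoff that equals 1 within $2W$ of the network and is supported within $3W$ of it, keeping these bounds. The field $V=(\partial_2\psi,-\partial_1\psi)$ is divergence-free, with $|V|\le C$ and $|\nabla V|\le C/W$. Within $2W$ of $e$,
$$V=zd+g(s)\tau,\qquad g(s)=\alpha\gamma(s)+\alpha'\gamma(D-s).$$

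**The map.** We use the implicit midpoint rule
$$\varphi=(\mathrm{id}+V/2)\circ(\mathrm{id}-V/2)^{-1}.$$
This is a smooth diffeomorphism of the plane, equal to the identity outside the support of $V$. It satisfies $|\varphi-\mathrm{id}|\le C$ and $|\nabla\varphi-\mathrm{Id}|\le C/W$. It preserves planar area, because $\det(\mathrm{Id}+Q)=\det(\mathrm{Id}-Q)$ for traceless $2\times2$ matrices $Q$.

Within $3W/2$ of a node $v$, the map $\varphi$ is translation by $u_v$. Within $3W/2$ of an edge,
$$\varphi(x)=x+zd+g(s+z/2)\tau.$$
So, near each grating, $\varphi$ and $\varphi^{-1}$ preserve the lattice $\{x\in\delta\mathbb Z^2:\xi\cdot x\in\mathbb Z\}$. They act as translations within distance $1/20$ of each of these lattice points, and they change weights by at most $CM/W$. Also, $\varphi$ carries the pinned sites of $S$ to those of $S'$.

Allowing spikes of weight zero, we conclude that
$$h'\circ\varphi-h=\sum_pr(a'_p-a_p)\,\beta\Big(\frac{\cdot-p}r\Big),\qquad|a'_p-a_p|\le CM/W,$$
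where the summands have disjoint supports. This function is $(CM/W)$-Lipschitz.

Define $f(x,h(x))=(\varphi(x),h'(\varphi(x)))$. Then $f-\mathrm{id}:S\to\mathbb R^3$ is $(CM/W)$-Lipschitz for the Euclidean metric. Hence $f$ is $(1+1/L)$-bi-Lipschitz for that metric. It changes lengths of curves by at most the same factor, so the bound also holds for the geodesic metric.

**Preserving surface area.** In the smooth version we correct $f$ by Moser's method [Mo], which is also used in [LAD]. Write $\lesssim$ for an inequality up to a factor $CM^C$, with $C$ independent of $\kappa$.

Put $\rho_0=\sqrt{1+|\nabla h|^2}$ and $\rho_1=\sqrt{1+|\nabla h'|^2}\circ\varphi$. These densities have equal integrals, since $S$ and $S'$ have equal area. Moreover
$$\rho_0-\rho_1=\sum_pk_p\Big(\frac{\cdot-p}r\Big),$$
where each $k_p$ is smooth, supported in $[-1,1]^2$, and satisfies $\|k_p\|_{C^1}\lesssim1/W$.

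Let $Y_p$ be the gradient of the Newtonian potential of $k_p$. Then
$$|Y_p(y)|+|\nabla Y_p(y)|\lesssim\frac1{W(1+|y|)}.$$
Set $Y(x)=\sum_prY_p((x-p)/r)$. Since $\sum_p(1+|x-p|/r)^{-1}\le1+C\eta^{-8}r\le2$, we obtain
$$\operatorname{div}Y=\rho_0-\rho_1,\qquad|Y|\lesssim r/W,\qquad|\nabla Y|\lesssim1/W.\tag{7}$$

For $|x|\ge2/\eta$, the field $Y$ is divergence-free with zero flux around the origin, so it has a stream function there. On the annulus $2/\eta\le|x|\le3/\eta$, this function can be chosen to be $\lesssim r/(W\eta)$. Cutting it off across the annulus makes $Y$ compactly supported and preserves (7).

Let $\rho_t=(1-t)\rho_0+t\rho_1$, and let $\theta$ be the time-one flow of $Y/\rho_t$. Since $\partial_t\rho_t+\operatorname{div}Y=0$, the map $\theta$ pushes $\rho_0\,dx$ to $\rho_1\,dx$. From $\rho_t\ge1$ and $|\nabla\rho_t|\lesssim1/r$, we get
$$|\theta-\mathrm{id}|\lesssim r/W,\qquad|\nabla\theta-\mathrm{Id}|\lesssim1/W.$$
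The function $h_1=h'\circ\varphi$ is a sum of spikes, so $|\nabla h_1|\lesssim1$ and $|\nabla^2h_1|\lesssim1/r$. Therefore $|\nabla(h_1\circ\theta-h_1)|\lesssim1/W$.

Now replace $\varphi$ by $\varphi\circ\theta$ in the definition of $f$. The result is an area-preserving diffeomorphism $S\to S'$, and $f-\mathrm{id}$ has Lipschitz constant $\lesssim1/W$. For large $\kappa$, the map $f$ is $(1+1/L)$-bi-Lipschitz.

Finally, $N$ is polynomial in $q$, and $L=K^{\Omega(1)}=q^{\Omega(1)}$. So $L\ge N^c$ for some $c>0$. This proves Theorem 3. ∎

## 5. The continuous Procrustes distance

For surfaces of unit area, [LAD] define
$$\mathbf D(S,S')=\inf_f\min_R\Big(\int_S|Rx-f(x)|^2\,d\mathrm{vol}_S\Big)^{1/2},$$
where $R$ is a rigid motion and $f$ is an area-preserving diffeomorphism. To obtain a minimizer, they restrict $f$ to be $B$-bi-Lipschitz [LAD, Proposition 2.5]. Call the restricted infimum $\mathbf D_B$, with $\inf\emptyset=\infty$.

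**Corollary 12.** There is $c>0$ such that, for every fixed $B>1$, it is NP-hard to distinguish $\mathbf D_B\le N^{-c}$ from $\mathbf D_B=\infty$ for smooth disks.

*Proof.* Use the smooth surfaces of Theorem 3. The YES map moves points by $O(1)$, which becomes $O(\eta)$ after normalizing the area. In the NO case there is no admissible map. ∎

This is consistent with the conformal approximation theorem of [LAD]. Its constants depend on curvature bounds, and our surfaces have polynomially large curvature.

The distortion bound is the source of the difficulty. Without it, the problem reduces to optimal transport. We record this surface version of a known approximation principle; see [BG] for the cube.

**Proposition 13.** For compact, connected, diffeomorphic smooth surfaces of unit area,
$$\mathbf D(S,S')=\min_RW_2(R_*\mathrm{vol}_S,\mathrm{vol}_{S'}),$$
where $W_2$ is the quadratic Wasserstein distance in $\mathbb R^3$.

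*Proof.* Every admissible $f$ defines a coupling, which gives "$\ge$".

Conversely, fix $R$ and a coupling $\mu$ of the two area measures. Triangulate the surfaces into cells $P_i$ and $Q_j$ of diameter less than $\epsilon$. Whenever $\mu(P_i\times Q_j)>0$, choose smooth closed disks $D_{ij}\subset\operatorname{int}P_i$ and $D'_{ij}\subset\operatorname{int}Q_j$ of area $(1-\epsilon)\mu(P_i\times Q_j)$, pairwise disjoint on each surface. By the disk theorem of differential topology, some diffeomorphism $g:S\to S'$ takes each $D_{ij}$ onto $D'_{ij}$.

The density $\mathrm{vol}_S-g^*\mathrm{vol}_{S'}$ has integral zero on each disk and on their connected complement. It is therefore the divergence of a smooth field vanishing on $\partial S$ and on all the circles $\partial D_{ij}$. To see this, first integrate in the normal direction in collars of these curves, and cut off. The remainder has compact support and zero integral in the interior of each piece, so it is a divergence of a field compactly supported there.

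Moser's flow for this field preserves the disks and corrects $g$ to an area-preserving map. That map still sends $D_{ij}$ to $D'_{ij}$, so its quadratic cost is within $O(\epsilon)$ of the cost of $\mu$. ∎

To approximate $\mathbf D$, align the centroids and collect the area measures on a grid of spacing $\epsilon$ times the larger diameter. Then solve one transport linear program for each point of an $\epsilon$-net of $O(3)$. Given the grid masses, this takes time polynomial in $1/\epsilon$, and the additive error is $O(\epsilon)$ times the diameter.

So the unrestricted continuous Procrustes distance can be approximated efficiently, by a method that gives no control of distortion. With any fixed distortion bound $B>1$, the problem is NP-hard.

## References

[ABSS] S. Arora, L. Babai, J. Stern, Z. Sweedyk, The hardness of approximate optima in lattices, codes, and systems of linear equations, *J. Comput. System Sci.* 54 (1997).

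[AFNSW] P. Agarwal, K. Fox, A. Nath, A. Sidiropoulos, Y. Wang, Computing the Gromov–Hausdorff distance for metric trees, *ACM Trans. Algorithms* 14 (2018).

[BG] Y. Brenier, W. Gangbo, $L^p$ approximation of maps by diffeomorphisms, *Calc. Var. PDE* 16 (2003).

[BGM] Z. Brady, L. Guth, F. Manin, A hardness of approximation result in metric geometry, arXiv:1908.02824.

[BGP] J. Breitung, T. Gervens, J. Pörzgen, Graph distortion distances, Gromov–Hausdorff and the hardness of Gromov–Wasserstein, arXiv:2610.16926.

[D] I. Dinur, Approximating $\mathrm{SVP}_\infty$ to within almost-polynomial factors is NP-hard, *Theoret. Comput. Sci.* 285 (2002).

[ESZ] J. Edmonds, A. Sidiropoulos, A. Zouzias, Inapproximability for planar embedding problems, SODA 2010.

[GMSS] O. Goldreich, D. Micciancio, S. Safra, J.-P. Seifert, Approximating shortest lattice vectors is not harder than approximating closest lattice vectors, *Inform. Process. Lett.* 71 (1999).

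[HP] A. Hall, C. Papadimitriou, Approximating the distortion, APPROX 2005.

[HS] I. Hair, A. Sahai, Polynomial-factor deterministic NP-hardness for SVP in every $\ell_p$ norm with $p>2$, arXiv:2608.14529.

[KRS] C. Kenyon, Y. Rabani, A. Sinclair, Low distortion maps between point sets, STOC 2004.

[KS] S. Khot, R. Saket, Hardness of embedding metric spaces of equal size, APPROX 2007.

[LAD] Y. Lipman, R. Al-Aifari, I. Daubechies, The continuous Procrustes distance between two surfaces, arXiv:1106.4588.

[M] F. Mémoli, Gromov–Wasserstein distances and the metric approach to object matching, *Found. Comput. Math.* 11 (2011).

[Ma] S. Majhi, A constant-factor approximation of the Gromov–Hausdorff distance in the plane, arXiv:2606.17051.

[Mo] J. Moser, On the volume elements on a manifold, *Trans. Amer. Math. Soc.* 120 (1965).

[O] OpenAI, *Ten advances in mathematics and theoretical computer science*, 2026.

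[PS] C. Papadimitriou, S. Safra, The complexity of low-distortion embeddings between point sets, SODA 2005.

[Sc] F. Schmiedl, Computational aspects of the Gromov–Hausdorff distance and its application in non-rigid shape matching, *Discrete Comput. Geom.* 57 (2017).

[Sg] Z. Song, Hardness of Euclidean closest vector within $n^{1/2-\epsilon}$ and binary nearest codeword within $n^{1-\epsilon}$, IACR ePrint 2026/1655. See also the exposition by S. Gao, arXiv:2610.39211.

[So] Y. S. Soh, A note on the NP-hardness on quadratic optimization over doubly stochastic matrices and the Gromov–Wasserstein problem, arXiv:2611.00479.
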